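\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\name}[1]{{\bf #1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\lev}{\mathbf{d}}
\newcommand{\Yop}{Y'^{\mathrm{op}}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\allowdisplaybreaks

\begin{document}

\title[Strong relative Rota-Baxter operators]{Strong relative Rota-Baxter operators and the vertex operator Yang-Baxter equation}
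\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bai, Guo and Liu showed that the skewsymmetrization of a level-preserving map $T:W\to V$, from a module of conformal weight $0$ to a vertex operator algebra (VOA), solves the vertex operator Yang-Baxter equation (VOYBE) exactly when $T$ is a relative Rota-Baxter operator (RBO) satisfying two further quadratic identities. In this paper we allow any conformal weight and replace these two identities by a linear condition. If $V$ has no nonzero nilpotent elements, then $T$ gives a solution if and only if it is a relative RBO commuting with $L(0)$ and $L(1)$. For arbitrary $V$ this condition is sufficient, and it is necessary modulo nilpotent elements. For translation invariant $T$ we obtain an exact criterion with no assumption on $V$. Examples show that the condition on $L(1)$ is not automatic, so that the classical passage from relative RBOs to $r$-matrices does not hold unconditionally for VOAs.
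\end{abstract}

\subjclass[2020]{17B69, 17B38, 17B68, 81R10}
\keywords{Vertex operator algebra, vertex operator Yang-Baxter equation, relative Rota-Baxter operator, conformal weight, nilpotent element}

\maketitle

\tableofcontents

\section{Introduction}

This paper studies which relative Rota-Baxter operators of a vertex operator algebra produce solutions of the vertex operator Yang-Baxter equation. In the absence of nilpotent elements, they turn out to be the ones that commute with $L(0)$ and $L(1)$.

\subsection{Yang-Baxter equations and relative Rota-Baxter operators}

\subsubsection{Lie algebras}
The operator approach to the classical Yang-Baxter equation (CYBE) goes back to Semenov-Tian-Shansky~\cite{S}. Kupershmidt~\cite{K} extended it to $\mathcal O$-operators, now also called relative Rota-Baxter operators (RBOs). Bai~\cite{B} then proved that a linear map $T:M\to\mathfrak g$ from a module to a finite-dimensional Lie algebra is a relative RBO if and only if its skewsymmetrization solves the CYBE in $\mathfrak g\ltimes M^*$. For the corresponding theory of Lie conformal algebras, see~\cite{HB}.

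\subsubsection{Vertex operator algebras}
For vertex operator algebras (VOAs), an operator form of the CYBE was first considered by Xu~\cite{X}, whose operators commute with $L(-1)$ by definition. Rota-Baxter operators on vertex algebras are studied further in~\cite{A,BGLW}. The tensor form, called the vertex operator Yang-Baxter equation (VOYBE), is due to Bai, Guo and Liu~\cite{BGL}.

Let $V$ be a VOA and $W$ an ordinary $V$-module with contragredient $W'$. A linear map $T:W\to V$ is a relative RBO if
\begin{equation}\label{eq:rb}
Y(Tu,z)Tv=T\big(Y(Tu,z)v+Y(u,z)Tv\big),\qquad u,v\in W.
\end{equation}
A level-preserving map $T$ has a skewsymmetrization $r_T$, which is a two-tensor over the semidirect product $V\rtimes W'$. For $W$ of conformal weight $0$, the main result \cite[Theorem~3.5]{BGL} states that $r_T$ solves the VOYBE if and only if $T$ is a \emph{strong} relative RBO. This means that, besides \eqref{eq:rb}, two more quadratic identities hold. They relate $T$ and its transpose through intertwining operators among $W$, $W'$ and $V'$.

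\subsection{Strong relative RBOs}

\subsubsection{Questions and motivations}
This theorem has two restrictions that are absent for Lie algebras. The first is the strong condition. It is automatic for skewsymmetric operators $V'\to V$ \cite[Lemma~3.8]{BGL}, and one would like to know whether it is always automatic and, if not, what it means. The second is the assumption on the conformal weight, whose removal is left open in \cite[Remark~3.6]{BGL}. We are not aware of later work on either question.

\subsubsection{Our approach}
We define the VOYBE in $V\rtimes W'$ for any conformal weight $\la\in\CC$ by using the level grading in place of $L(0)$. For $\la=0$ this is the equation of~\cite{BGL}. Call $V$ reduced if it has no nonzero nilpotent elements; every subalgebra of a simple VOA is reduced. Our main result (Theorem~\ref{thm:main}) states that, for $V$ reduced and $T$ level-preserving,
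\begin{equation}\label{eq:main}
r_T\text{ solves the VOYBE}\iff
\begin{cases}T\text{ is a relative RBO, and}\\ [L(0),T]=[L(1),T]=0.\end{cases}
\end{equation}
Since $[L(0),T]=-\la T$, only $T=0$ gives a solution when $\la\neq0$.

For an arbitrary VOA, the right hand side of \eqref{eq:main} still implies the left hand side, and the left hand side forces both commutators to take nilpotent values. If moreover $T$ commutes with $L(-1)$, we obtain a necessary and sufficient condition for every $V$ (Theorem~\ref{thm:transl}).

The equivalence \eqref{eq:main} is sharp in two ways. First, there is a reduced VOA which, for every $\la$ including $0$, has a level-preserving relative RBO that does not give a solution (Proposition~\ref{prop:counter}). So the unconditional analog of the theorem of~\cite{B} is false. Second, a VOA of CFT type satisfies \eqref{eq:main} for all $W$ and $T$ only if it is reduced (Proposition~\ref{prop:sharp}).

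The proof works with the graph $G$ of $T$ in $V\rtimes W$. For $x\in G$, the strong condition controls $e^{sL(1)}x$ only at special values of $s$, determined by the positions of the other vertex operators in a product. A long product supplies enough values to interpolate in $s$. Together with a counting argument, this shows that all sufficiently long products of vectors $L(1)^jx$, with $x\in G$ of bounded level, lie in $G$. As $G\cap V=0$, nilpotency follows.

\subsection{Outline of the paper}
Section~\ref{s:voybe} formulates the VOYBE in semidirect products and expresses it as a closure property of the graph (Proposition~\ref{prop:graph}). Section~\ref{s:main} treats the cases $\la=0$ and $\la\ne0$ and proves Theorems~\ref{thm:main} and~\ref{thm:transl}. Section~\ref{s:ex} contains the examples, and shows that every skewsymmetric solution of the VOYBE in a reduced VOA is $\mathfrak{sl}_2$-invariant (Corollary~\ref{co:coadj}).

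\smallskip
\noindent
{\bf Conventions.} The ground field is $\CC$, and $\N=\{0,1,2,\dots\}$. VOAs are $\N$-graded, and $V$ is of CFT type if $V_0=\CC\vac$. Statements of~\cite{BGL} are numbered as in the arXiv version of July 2023.

\section{The vertex operator Yang-Baxter equation in semidirect products}\label{s:voybe}

We begin with the facts on semidirect products and nilpotent elements that will be needed, referring to~\cite{FHL,LL} for the general theory. We then write down the VOYBE for an arbitrary conformal weight and find its operator form.

\subsection{Semidirect products}
Let $(V,Y,\vac,\omega)$ be a VOA. A \name{module of conformal weight $\la\in\CC$} is a $V$-module $W=\bigoplus_{n\in\N}W(n)$ such that $\dim W(n)<\infty$ and $L(0)$ acts on $W(n)$ as $n+\la$. We allow $W(0)=0$, so the grading is part of the data. In particular, any module with weights in $\N$ and finite-dimensional weight spaces can be given $\la=0$.

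The \name{semidirect product} $E=V\rtimes W$ is the vertex algebra $V\oplus W$ in which $V$ acts on itself and on $W$ as given, and
\[
Y(u,z)a=e^{zL(-1)}Y(a,-z)u,\qquad Y(u,z)v=0,\qquad a\in V,\ u,v\in W;
\]
see~\cite{Li,LL}. It is graded by the \name{levels} $E(n)=V_n\oplus W(n)$, and $x_kE(q)\subseteq E(p+q-k-1)$ for $x\in E(p)$. The words \emph{graded} and \emph{homogeneous} always refer to levels. Let $\lev$ be the operator acting as $n$ on $E(n)$. The translation operator of $E$ is $L(-1)$, and the commutator formula gives
\begin{equation}\label{eq:L1}
[L(1),Y(x,z)]=Y\big((L(1)+2zL(0)+z^2L(-1))x,z\big),\qquad x\in E.
\end{equation}
We abbreviate
\[
x[s]:=e^{sL(1)}x.
\]
For $x\in E(h)$ this is a polynomial in $s$ of degree at most $h$.

Let $E'$ be the graded dual of $E$. A graded subspace of $E$ is the common kernel of the elements of $E'$ that vanish on it. For $\xi\in E'$, the series
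\begin{equation}\label{eq:corr}
\pair{\xi}{Y(x_1,z_1)\cdots Y(x_k,z_k)y}
\end{equation}
is the expansion of a rational function with poles only along $z_i=0$ and $z_i=z_j$, and we identify it with that function. The function does not depend on the order of the vertex operators. Its Laurent expansion in $\zeta=z_i-z_j$ is obtained by replacing $Y(x_i,z_i)$ and $Y(x_j,z_j)$ by $Y(Y(x_i,\zeta)x_j,z_j)$. These standard facts \cite[Section~3]{FHL} use only the Jacobi identity and the grading, so they hold for every $\la$.

\subsection{Products of subspaces and nilpotent elements}
For subspaces $A,B$ of a vertex algebra, let $A\cdot B$ be the span of all $a_kb$ with $a\in A$, $b\in B$ and $k\in\Z$. In such products a vector stands for the line it spans. The following rule is well known; see~\cite{BK,LL}.

\begin{lm}\label{lm:perm}
We have $(A\cdot B)\cdot C=A\cdot(B\cdot C)=B\cdot(A\cdot C)$.
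\end{lm}
\begin{proof}
Apply any linear functional to $Y(Y(a,z-w)b,w)c$, $Y(a,z)Y(b,w)c$ and $Y(b,w)Y(a,z)c$. The results are three expansions of one element of $\CC[[z,w]][z^{-1},w^{-1},(z-w)^{-1}]$, so they vanish simultaneously.
\end{proof}

We will therefore omit parentheses, and permute all factors of a product \emph{except the last one} without comment. We write $A^k$ for the product of $k$ copies of $A$, with $A^0\cdot C=C$.

A subspace $I$ of a VOA $V$ with $V\cdot I\subseteq I$ is stable under all $L(n)$. Hence it is graded, and it is an ideal by skewsymmetry. The ideal generated by a subspace $A$ is $V\cdot A$, and $(V\cdot A)\cdot(V\cdot B)=V\cdot A\cdot B$.

\begin{df}[cf.~\cite{D,Lin}]
An element $a\in V$ is \name{nilpotent} if $a^k=0$ for some $k\geq1$. The VOA $V$ is \name{reduced} if it has no nonzero nilpotent elements.
\end{df}

If $a\neq0$ is nilpotent, then the last nonzero power $N$ of $V\cdot a$ is an ideal with $N\cdot N=0$. So $V$ is reduced if and only if it has no nonzero ideal of square zero. In particular simple VOAs are reduced, and hence so are their subalgebras.

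\subsection{The VOYBE for an arbitrary conformal weight}
On a semidirect product we define
\begin{equation}\label{eq:prime}
Y'(x,z)y:=Y\big(e^{zL(1)}(-z^{-2})^{\lev}x,z^{-1}\big)y,\qquad
\Yop(x,z)y:=Y'(x,-z)e^{zL(1)}y.
\end{equation}
For $\la=0$ we have $\lev=L(0)$, and these are the operators of~\cite{BGL}. For general $\la$, the use of $\lev$ removes the factor $z^{-2\la}$ pointed out in \cite[Remark~3.6]{BGL}.

The contragredient module $W'$ also has conformal weight $\la$. Put $U=V\rtimes W'$. A \name{diagonal} tensor is an element $r=\sum_i\al_i\otimes\beta_i$ of $\prod_nU(n)\otimes U(n)$.

\begin{df}\label{df:voybe}
For a skewsymmetric diagonal tensor $r$, set
\begin{multline}\label{eq:voybe}
[[r,r]]_z:=\sum_{i,j}\Big(Y(\al_j,z)\al_i\otimes\beta_i\otimes\beta_j-\al_i\otimes Y'(\al_j,z)\beta_i\otimes\beta_j\\
+\al_i\otimes\al_j\otimes\Yop(\beta_j,z)\beta_i\Big).
\end{multline}
We say that $r$ solves the \name{$m$-VOYBE} if the coefficient of $z^{-m-1}$ in $[[r,r]]_z$ is zero, and that $r$ solves the \name{VOYBE} if this holds for all $m\in\Z$.
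\end{df}

Each space $U(p)\otimes U(q)\otimes U(s)$ receives only finitely many terms of \eqref{eq:voybe}. For $\la=0$, the coefficient of $z^{-m-1}$ is the expression $r_{12}\cdot_mr_{13}-r_{23}\cdot'_mr_{12}+r_{13}\cdot'^{\mathrm{op}}_mr_{23}$ of \cite[Definition~2.9]{BGL}. Taking $W=0$ gives the VOYBE in an arbitrary VOA.

From now on, $T:W\to V$ is a \name{level-preserving} linear map, that is, $T(W(n))\subseteq V_n$ for all $n$. For a homogeneous basis $\{v_k\}$ of $W$ with dual basis $\{v_k^*\}$, put
\[
r_T:=\sum_k\big(Tv_k\otimes v_k^*-v_k^*\otimes Tv_k\big).
\]
The \name{graph} of $T$ is the graded subspace
\[
G:=\{Tu+u\mid u\in W\}\subseteq E=V\rtimes W.
\]
Note that $G\cap V=0$ and $G\cap W=\ker T$.

\subsection{The operator form}

\begin{lm}\label{lm:dual}
For $a\in V$, $u\in W$ and $f\in W'$, we have
\begin{align}
\pair{Y(a,z)f}{u}&=\pair{f}{Y'(a,z)u},\label{eq:d1}\\
\pair{Y(f,z)a}{u}&=\pair{f}{\Yop(a,z)u},\label{eq:d2}\\
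\pair{Y'(f,z)a}{u}&=\pair{f}{\Yop(u,z)a}.\label{eq:d3}
\end{align}
The same identities hold with the roles of $f$ and $u$ exchanged.
\end{lm}
\begin{proof}
Equation~\eqref{eq:d1} is the definition of $W'$. It implies \eqref{eq:d2}, because $L(-1)$ and $L(1)$ are adjoint. For \eqref{eq:d3}, let $f,a,u$ have levels $q,h,s$, and put
\[
c(z):=\pair{f}{Y(u[1/z],z)a[-1/z]}.
\]
Counting levels gives $c(z)=c(1)z^{q-s-h}$. Skewsymmetry, then \eqref{eq:d1}, and then skewsymmetry again give
\begin{align*}
\pair{Y'(f,z)a}{u}&=(-z^{-2})^q\pair{Y(a,-z^{-1})f[z]}{u[1/z]}\\
&=(-z^2)^{h-q}\pair{f}{e^{zL(-1)}Y(a[-1/z],-z)u[1/z]}=(-z^2)^{h-q}c(z).
\end{align*}
On the other hand, $\pair{f}{\Yop(u,z)a}=(-z^{-2})^sc(-z^{-1})$. Both expressions equal $(-1)^{h-q}c(1)z^{h-q-s}$. The last assertion holds since $W''=W$ \cite[Section~5.3]{FHL}.
\end{proof}

For $\la=0$, the next statement is a reformulation of \cite[Theorem~3.5]{BGL}. The decomposition into three components is taken from the proof given there.

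\begin{prop}\label{prop:graph}
Let $W$ have any conformal weight and let $m\in\Z$. Then $r_T$ solves the $m$-VOYBE in $V\rtimes W'$ if and only if, for each $\Y\in\{Y,Y',\Yop\}$ and all $x,y\in G$, the coefficient of $z^{-m-1}$ in $\Y(x,z)y$ lies in $G$.
\end{prop}
\begin{proof}
In each term of \eqref{eq:voybe}, exactly two of $\al_i,\beta_i,\al_j,\beta_j$ lie in $W'$. Since $W'\cdot W'=0$, the series $[[r_T,r_T]]_z$ only has components of the types $V\otimes W'\otimes W'$, $W'\otimes V\otimes W'$ and $W'\otimes W'\otimes V$. In each of them, pair the first factor $W'$ with $v\in W$ and the second with $u\in W$. The results are, respectively,
\begin{align*}
&Y(Tu,z)Tv-\sum_k\Big(\pair{Y'(Tu,z)v_k^*}{v}+\pair{\Yop(Tv,z)v_k^*}{u}\Big)Tv_k,\\
&Y'(Tu,z)Tv-\sum_k\Big(\pair{Y(Tu,z)v_k^*}{v}+\pair{\Yop(v_k^*,z)Tv}{u}\Big)Tv_k,\\
&\Yop(Tu,z)Tv-\sum_k\Big(\pair{Y(v_k^*,z)Tu}{v}+\pair{Y'(v_k^*,z)Tv}{u}\Big)Tv_k.
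\end{align*}
By Lemma~\ref{lm:dual}, these equal
\[
\Y(Tu,z)Tv-T\big(\Y(Tu,z)v+\Y(u,z)Tv\big)
\]
for $\Y=Y,Y',\Yop$, respectively. A coefficient of this series vanishes exactly when the same coefficient of $\Y(Tu+u,z)(Tv+v)$ lies in $G$.
\end{proof}

\begin{df}\label{df:strong}
The map $T$ is a \name{strong relative RBO} if, for all $x,y\in G$,
\begin{align}
Y(x,z)y&\in G((z)),\label{eq:a}\\
Y(x[1/z],z)y&\in G((z)),\label{eq:b}\\
Y(x[1/z],z)y[-1/z]&\in G((z)).\label{eq:c}
\end{align}
\end{df}

Condition \eqref{eq:a} alone says that $T$ is a relative RBO. For $x$ of level $h$, the series in \eqref{eq:b} and \eqref{eq:c} are $(-z^2)^{-h}Y'(x,z^{-1})y$ and $(-z^2)^{-h}\Yop(x,-z^{-1})y$. As $G$ is graded, we obtain the following.

\begin{coro}\label{co:strong}
The tensor $r_T$ solves the VOYBE if and only if $T$ is a strong relative RBO. In particular, for $\la=0$ Definition~\ref{df:strong} agrees with \cite[Definition~3.3]{BGL}.
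\end{coro}

\section{Characterizing strong relative RBOs}\label{s:main}

We now show that \eqref{eq:b} and \eqref{eq:c} force $T$ to commute with $L(0)$ and $L(1)$ modulo nilpotent elements. The link with the graph is the formula
\begin{equation}\label{eq:defect}
L(n)(Tu+u)=\big(TL(n)u+L(n)u\big)+[L(n),T]u,\qquad u\in W,
\end{equation}
whose first summand lies in $G$ and whose second lies in $V$. In Sections~\ref{ss:zero} and~\ref{ss:nonzero}, $T$ is a strong relative RBO.

\subsection{Conformal weight zero}\label{ss:zero}
Assume that $\la=0$. Let
\[
G^\circ:=\{x\in G\mid L(1)^jx\in G\text{ for all }j\in\N\}.
\]
Fix $h\in\N$, and let $F$ be the span of all $L(1)^jx$, where $j\in\N$ and $x\in G$ has level at most $h$. Both $G^\circ$ and $F$ are graded and stable under $L(1)$, and $F$ is finite-dimensional. Our aim is to show that some power of $F$ lies in $G$.

\begin{lm}\label{lm:interp}
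We have $F\cdot G^{h+1}\cdot G\subseteq G$ and $(G^\circ)^{h+1}\cdot F\subseteq G$.
\end{lm}
\begin{proof}
Let $x\in G$ have level at most $h$, and let $\xi\in E'$ vanish on $G$. For $y_0,\dots,y_h,y\in G$, consider
\[
p(s):=\pair{\xi}{Y(x[s],z)Y(y_0,z_0)\cdots Y(y_h,z_h)y}.
\]
This is a polynomial in $s$ of degree at most $h$ over the field $\CC(z,z_0,\dots,z_h)$. The Laurent expansion of $p(1/(z-z_j))$ in $\zeta=z-z_j$ is
\[
\Big\langle\xi,\,Y\big(Y(x[1/\zeta],\zeta)y_j,z_j\big)\prod_{i\neq j}Y(y_i,z_i)\,y\Big\rangle,
\]
which vanishes by \eqref{eq:b} and \eqref{eq:a}. So $p$ has $h+1$ distinct roots, and $p=0$. Taking its coefficients proves the first inclusion.

For $q\in G^\circ$, all coefficients of $q[-1/z]$ lie in $G$. Applying \eqref{eq:c} to them gives
\begin{equation}\label{eq:qx}
Y(q,z)x[-1/z]\in G((z)).
\end{equation}
For $q_0,\dots,q_h\in G^\circ$, the polynomial
\[
\tilde p(s):=\pair{\xi}{Y(q_0,z_0)\cdots Y(q_h,z_h)x[s]}
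\]
has degree at most $h$. Moving $Y(q_j,z_j)$ to the rightmost position and using \eqref{eq:qx} and \eqref{eq:a}, we find $\tilde p(-1/z_j)=0$ for $0\le j\le h$. Hence $\tilde p=0$, which proves the second inclusion.
\end{proof}

To use the second inclusion we need elements of $G^\circ$. This is the only place in this subsection where $\la=0$ is needed.

\begin{lm}\label{lm:pair}
For homogeneous $x\in G$, all coefficients of $P(z):=Y(x[1/z],z)x[-1/z]$ lie in $G^\circ$.
\end{lm}
\begin{proof}
They lie in $G$ by \eqref{eq:c}, so it suffices to show that their span is stable under $L(1)$. Let $x$ have level $k$. Since $\la=0$, we have $L(0)x=kx$, and so
\[
L(0)x[1/z]=\big(k-z^{-1}L(1)\big)x[1/z].
\]
Also $z^2\frac{d}{dz}x[\pm1/z]=\mp L(1)x[\pm1/z]$. Then \eqref{eq:L1} gives
\begin{align*}
L(1)P(z)&=Y\big((2kz-L(1)+z^2L(-1))x[1/z],z\big)x[-1/z]+Y(x[1/z],z)L(1)x[-1/z]\\
&=\Big(2kz+z^2\frac{d}{dz}\Big)P(z).\qedhere
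\end{align*}
\end{proof}

The next lemma, which is pure linear algebra, will show that every long product is a combination of products containing such a factor.

\begin{lm}\label{lm:span}
Let $X$ be a vector space with basis $e_0,\dots,e_{n-1}$, where $n\ge1$, and put $e(s)=\sum_js^je_j$. Let $m=2n\binom{2n-1}{n}$ and $\K=\CC(z_1,\dots,z_m)$. Then $\K\otimes X^{\otimes m}$ is spanned over $\K$ by the pure tensors which, for some $i\neq j$, have
\[
e\Big(\frac1{z_i-z_j}\Big)\text{ in position }i,\qquad e\Big(\frac1{z_j-z_i}\Big)\text{ in position }j,
\]
and elements of $X$ in all other positions.
\end{lm}
\begin{proof}
Let $\Omega=\{1,\dots,2n\}$. Label the $m$ positions by the pairs $(a,J)$, where $a\in\Omega$ and $J$ is an $n$-element subset of $\Omega\setminus\{a\}$. Among the tensors in the statement, keep those for which the labels of $i$ and $j$ have different first entries. They are regular at the point $z_{(a,J)}=a$. Rank cannot increase under specialization, so it is enough to show that their values at this point span $X^{\otimes m}$.

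For each $(a,J)$, the vectors $e(1/(a-b))$ with $b\in J$ form a basis of $X$, by the Vandermonde determinant. Hence $X^{\otimes m}$ has a basis consisting of the tensors
\begin{equation}\label{eq:basis}
\bigotimes_{(a,J)}e\Big(\frac1{a-\varphi(a,J)}\Big),
\end{equation}
where $\varphi$ runs over the functions with $\varphi(a,J)\in J$.

Fix $\varphi$, and draw an arrow $a\to b$ whenever $b=\varphi(a,J)$ for some $J$. The targets of the arrows starting at $a$ meet every $n$-element subset of the $(2n-1)$-element set $\Omega\setminus\{a\}$, so there are at least $n$ of them. Thus there are at least $2n^2>\binom{2n}{2}$ arrows in all, and two of them are opposite. Say $\varphi(a,J)=b$ and $\varphi(b,J')=a$. Then \eqref{eq:basis} is the value of one of the tensors that we kept, with $i=(a,J)$ and $j=(b,J')$.
\end{proof}

\begin{lm}\label{lm:reduce}
There is an $l\in\N$ such that $F^{l+2}\cdot C\subseteq G^\circ\cdot F^l\cdot C$ for every graded subspace $C$ of $E$.
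\end{lm}
\begin{proof}
Let $0\ne x\in G$ be homogeneous, and let $X$ be the span of the vectors $e_j=L(1)^jx/j!$. The nonzero $e_j$ form a basis of $X$, and $e(s)=x[s]$. With $m$ as in Lemma~\ref{lm:span}, we claim that
\begin{equation}\label{eq:Xm}
X^m\cdot C\subseteq G^\circ\cdot X^{m-2}\cdot C.
\end{equation}
Let $\xi\in E'$ vanish on the right hand side, which is graded, and let $y\in C$. The rational functions \eqref{eq:corr} define a $\K$-linear functional $\Phi$ on $\K\otimes X^{\otimes m}$. Evaluate $\Phi$ on one of the spanning tensors of Lemma~\ref{lm:span}, and expand in $\zeta=z_i-z_j$. The result has the form
\[
\Big\langle\xi,\,Y\big(Y(x[1/\zeta],\zeta)x[-1/\zeta],z_j\big)\prod_{k\neq i,j}Y(x_k,z_k)\,y\Big\rangle,\qquad x_k\in X,
\]
and it vanishes by Lemma~\ref{lm:pair}. Hence $\Phi=0$, and \eqref{eq:Xm} follows.

We may assume $F\ne0$. Write $F=X_1+\dots+X_p$ with spaces $X_i$ of the above form and corresponding integers $m_i\geq2$, and put $l=m_1+\dots+m_p-2$. Any product of $l+2$ of these spaces contains some $X_i$ at least $m_i$ times. Now move these factors next to $C$ and apply \eqref{eq:Xm}.
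\end{proof}

\begin{prop}\label{prop:zero}
Let $\la=0$ and let $T$ be a strong relative RBO. Then $[L(1),T]u$ is nilpotent for every $u\in W$.
\end{prop}
\begin{proof}
Choose $h$ with $u\in\bigoplus_{n\le h}W(n)$. Take $l$ from Lemma~\ref{lm:reduce}, and put $j=(l+1)(h+1)$ and $k=l+2j+1$. Applying Lemma~\ref{lm:reduce} $j$ times, and then both parts of Lemma~\ref{lm:interp}, we obtain
\[
F^k\subseteq(G^\circ)^j\cdot F^l\cdot F
=\big(F\cdot(G^\circ)^{h+1}\big)^l\cdot\big((G^\circ)^{h+1}\cdot F\big)
\subseteq\big(F\cdot G^{h+1}\big)^l\cdot G\subseteq G.
\]
By \eqref{eq:defect}, the vector $c=[L(1),T]u$ lies in $F\cap V$. Hence $c^k\subseteq G\cap V=0$.
\end{proof}

\subsection{Nonzero conformal weight}\label{ss:nonzero}
When $\la\neq0$, the two components of $Tu+u$ have different $L(0)$-eigenvalues, and this allows us to separate them. Put
\[
S:=T(W),\qquad J:=\{a\in V\mid W\cdot a\subseteq\ker T\}.
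\]
Since $W\cdot V\cdot J\subseteq W\cdot J$, the space $J$ is an ideal of $V$. The space $W\cdot J$ is a $V$-submodule of $W$, so it is stable under $L(-1)$. Skewsymmetry then gives
\begin{equation}\label{eq:J}
J\cdot W\subseteq W\cdot J\subseteq\ker T.
\end{equation}

\begin{lm}\label{lm:twist}
If $\la\neq0$, then $Y(b[1/w],w)c\in J((w))$ for all $b,c\in S$.
\end{lm}
\begin{proof}
We use the conjugation formula \cite[Section~5.2]{FHL}
\[
e^{sL(1)}Y(x,\zeta)e^{-sL(1)}=Y\Big(e^{s(1-s\zeta)L(1)}(1-s\zeta)^{-2L(0)}x,\frac{\zeta}{1-s\zeta}\Big).
\]
It holds in $E$ for every $\la$, with powers read as binomial series. Indeed, both sides agree at $s=0$, and by \eqref{eq:L1} both satisfy $\partial_s\Psi=[L(1),\Psi]$. Substituting $s=1/w$ and $\zeta=\eta/(1+\eta/w)$, we get the following identity in $E[w^{-1}]((\eta))$:
\begin{equation}\label{eq:conj}
\big(Y(x,\zeta)y\big)[1/w]=Y\Big(\big((1+\eta/w)^{2L(0)}x\big)\big[1/(w+\eta)\big],\eta\Big)y[1/w].
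\end{equation}

Choose $y,y'\in G$ with $V$-components $b,c$, and let $\xi\in E'$ vanish on $G$. For $e\in E$, consider the rational function
\[
\Phi_e(z,w):=\pair{\xi}{Y(e[1/z],z)Y(y[1/w],w)y'}.
\]
Let $u\in W(k)$ and $x=Tu+u$. Two applications of \eqref{eq:b} give
\begin{equation}\label{eq:first}
\Phi_{Tu}+\Phi_u=0.
\end{equation}
Next apply $\pair{\xi}{Y(\,\cdot\,,w)y'}$ to \eqref{eq:conj}. The left hand side gives zero, by \eqref{eq:a} and \eqref{eq:b}. On the right hand side,
\[
(1+\eta/w)^{2L(0)}x=(1+\eta/w)^{2k}\big(Tu+(1+\eta/w)^{2\la}u\big).
\]
Therefore
\begin{equation}\label{eq:second}
\Phi_{Tu}(w+\eta,w)+(1+\eta/w)^{2\la}\,\Phi_u(w+\eta,w)=0
\end{equation}
in the field $\CC(w)((\eta))$. As $\la\ne0$, equations \eqref{eq:first} and \eqref{eq:second} give $\Phi_u=0$.

This holds for all $u\in W$, and $e^{L(1)/z}$ is invertible on $W[z^{-1}]$. Moreover, the $W$-components of $y$ and $y'$ do not contribute to $\Phi_u$, because $W\cdot W=0$. Hence, for every $u\in W$, all coefficients of $Y(u,z)Y(b[1/w],w)c$ lie in $G\cap W=\ker T$.
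\end{proof}

\begin{prop}\label{prop:nonzero}
Let $\la\neq0$ and let $T$ be a strong relative RBO. Then $T(W)^3=0$.
\end{prop}
\begin{proof}
We first show that $S\cdot S\subseteq J$. The annihilator $J^\perp$ of $J$ is a submodule of $V'$. For $c\in S$, let $I$ be the space of all $b\in V$ such that $b\cdot J^\perp$ vanishes on $c$. Lemma~\ref{lm:perm}, applied in $V\rtimes V'$, gives
\[
V\cdot I\cdot J^\perp=I\cdot V\cdot J^\perp= I\cdot J^\perp,
\]
so $I$ is an ideal. By \eqref{eq:d1}, a homogeneous $b$ lies in $I$ if and only if $Y(b[1/w],w)c\in J((w))$. Thus $S\subseteq I$ by Lemma~\ref{lm:twist}. Since $I$ is graded and stable under $L(1)$, we may replace $b\in I$ by $b[-1/w]$, and we find $Y(b,w)c\in J((w))$. Hence $S\cdot S\subseteq J$.

By \eqref{eq:J}, the $W$-component of any element of $G^3$ lies in
\[
W\cdot S\cdot S+S\cdot W\cdot S+S\cdot S\cdot W\subseteq W\cdot J+J\cdot W\subseteq\ker T.
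\]
As $G^3\subseteq G$, its $V$-component is then zero. But the projection $E\to V$ is a homomorphism, so it maps $G^3$ onto $S^3$.
\end{proof}

\subsection{The main theorem}
Combining the two cases, we arrive at our main result.

\begin{thm}\label{thm:main}
Let $V$ be a VOA, $W$ a module of conformal weight $\la\in\CC$, and $T:W\to V$ a level-preserving linear map.
\begin{enumerate}
\item If $T$ is a relative RBO commuting with $L(1)$, then $r_T$ solves the VOYBE in $V\rtimes W'$.
\item If $r_T$ solves the VOYBE, then $T$ is a relative RBO, and all values of $[L(0),T]$ and $[L(1),T]$ are nilpotent. If in addition $\la\neq0$, then $T(W)^3=0$.
\item Suppose that $V$ is reduced. Then $r_T$ solves the VOYBE if and only if $T$ is a relative RBO commuting with $L(0)$ and $L(1)$. For $\la\neq0$ this happens only if $T=0$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) By \eqref{eq:defect}, $G$ is stable under $L(1)$. So \eqref{eq:a} implies \eqref{eq:b} and \eqref{eq:c}, and Corollary~\ref{co:strong} applies.

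(ii) By Corollary~\ref{co:strong}, $T$ is a strong relative RBO. We have $[L(0),T]=-\la T$. For $\la=0$, the assertion is thus Proposition~\ref{prop:zero}. For $\la\neq0$, the values of both commutators lie in the ideal $V\cdot T(W)$, whose cube is zero by Proposition~\ref{prop:nonzero}.

(iii) This follows from (i) and (ii).
\end{proof}

\subsection{Translation invariant operators}
Following~\cite{BGLW}, we call $T$ \name{translation invariant} if it commutes with $L(-1)$. For such operators we can say exactly which nilpotent values of the commutators are permitted.

\begin{thm}\label{thm:transl}
Let $V$ be any VOA, $W$ a module of any conformal weight, and $T:W\to V$ level-preserving and translation invariant. Let $N$ be the smallest $L(1)$-stable subspace of $V$ containing the images of $[L(0),T]$ and $[L(1),T]$. Then $r_T$ solves the VOYBE if and only if $T$ is a relative RBO and
\begin{equation}\label{eq:N}
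N\cdot N=0,\qquad TY(c,z)=Y(c,z)T\quad\text{for all }c\in N.
\end{equation}
\end{thm}
\begin{proof}
By \eqref{eq:defect}, $G$ is stable under $L(-1)$, and
\[
G+N=\sum_{j\ge0}L(1)^j\big(G+L(0)G\big).
\]
The second condition in \eqref{eq:N} means that $N\cdot G\subseteq G$. By skewsymmetry this is equivalent to $G\cdot N\subseteq G$. So \eqref{eq:a} and \eqref{eq:N} give $(G+N)\cdot(G+N)\subseteq G$, which implies \eqref{eq:b} and \eqref{eq:c}.

Conversely, let $T$ be strong. The space $Q=\{e\in E\mid e\cdot G\subseteq G\}$ is stable under $L(-1)$. Suppose that $e(z)\in E[z^{-1}]$ and that $Y(e(z),z)$ maps $G$ into $G((z))$. Then so does
\[
Y\Big(z\frac{de}{dz},z\Big)=z\frac{d}{dz}\big(Y(e(z),z)\big)-z\big[L(-1),Y(e(z),z)\big].
\]
Iterating, we see that every coefficient of $e(z)$ lies in $Q$. Hence \eqref{eq:b} gives $L(1)^jG\subseteq Q$ for all $j$. The identity
\[
[L(1)^{j+1},L(-1)]=(j+1)L(1)^j(2L(0)-j)
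\]
then gives $L(1)^jL(0)G\subseteq Q$. Thus $G+N\subseteq Q$, and it remains to prove that $N\cdot N=0$.

Suppose that $\la\ne0$. With the notation of Section~\ref{ss:nonzero}, we have $S\subseteq N$, so $W\subseteq G+N\subseteq Q$. This means that $S\subseteq J$. By \eqref{eq:J}, the right hand side of \eqref{eq:rb} vanishes, so $S\cdot S=0$. Since $N\subseteq V\cdot S$, we get $N\cdot N=0$.

Suppose that $\la=0$, and let $u,v\in W$ be homogeneous. Modulo $G[s]$, the polynomial $(Tu+u)[s]$ equals $[e^{sL(1)},T]u$, which lies in $N[s]$. Since $G\cdot G$, $N\cdot G$ and $G\cdot N$ lie in $G$ and $G\cap V=0$, condition \eqref{eq:c} yields
\[
Y\big([e^{L(1)/z},T]u,z\big)[e^{-L(1)/z},T]v=0.
\]
Put $a=[e^{L(1)},T]u$ and $b=[e^{-L(1)},T]v$. Then the Laurent polynomial $\pair{f}{Y(a,z)b}$ vanishes at $z=1$ for every $f\in V'$. So does the rational function
\[
\pair{f}{Y(\omega,w)Y(a,z)b}=\sum_{n\in\Z}w^{-n-2}\pair{L(-n)f}{Y(a,z)b}.
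\]
Taking the residue at $w=1$ shows that $\pair{f}{Y(L(-1)a,z)b}$ also vanishes at $z=1$ for every $f$. By induction all derivatives of $\pair{f}{Y(a,z)b}$ vanish at $z=1$. Hence $a\cdot b=0$, and the graded ideals $V\cdot a$ and $V\cdot b$ have product zero. They contain $[L(1),T]u$ and $[L(1),T]v$, which are homogeneous components of $a$ and $-b$. Therefore $N\cdot N=0$.
\end{proof}

\section{Examples and the coadjoint case}\label{s:ex}

In this section we construct solutions of the full VOYBE, show that the conditions in Theorem~\ref{thm:main}(iii) cannot be dropped, and apply the theorem to solutions in a VOA that need not be a semidirect product.

\subsection{Relative RBOs that are strong and that are not}
Let $V_{\Z\al}=\bigoplus_{n\in\Z}M(1,n\al)$ be the lattice VOA with $(\al|\al)=2$, decomposed into Heisenberg modules~\cite{LL}. Its Borel-type subalgebra~\cite{Liu} is
\[
V_B=\bigoplus_{n\geq0}M(1,n\al),
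\]
and $V_B^+=\bigoplus_{n\geq1}M(1,n\al)$ is an ideal of $V_B$.

\begin{example}\label{ex:borel}
Let $W_B=V_B^+\oplus V_B$. This is a $V_B$-module of conformal weight $0$; the second summand only serves to make the bottom level nonzero. Define $R:W_B\to V_B$ to be zero on the second summand, and by $Ru=u/n$ for $u\in M(1,n\al)\subseteq V_B^+$. Equation \eqref{eq:rb} for $R$ reduces to
\[
\frac1{pq}=\frac1{p+q}\Big(\frac1p+\frac1q\Big),\qquad p,q\geq1.
\]
So $R$ is a relative RBO, and it commutes with every $L(n)$. By Theorem~\ref{thm:main}(i), $r_R$ solves the $m$-VOYBE for all $m\in\Z$.
\end{example}

\begin{prop}\label{prop:counter}
There is a reduced VOA $V$ of CFT type with the following property. For every $\la\in\CC$, including $\la=0$, there are a module $W$ of conformal weight $\la$ with $W(0)\ne0$ and a level-preserving, translation invariant relative RBO $T:W\to V$ such that $r_T$ does not solve the VOYBE.
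\end{prop}
\begin{proof}
Let $\mathfrak h$ be a two-dimensional space with a nondegenerate symmetric bilinear form, and let $A=M_{\hat{\mathfrak h}}(1,0)$ be its Heisenberg VOA. Put $V=V_B\otimes A$. This VOA is reduced, being a subalgebra of the simple VOA $V_{\Z\al}\otimes A$.

Choose $0\neq\mu\in\mathfrak h$ with $(\mu|\mu)=2\la$. The Fock module $M=M_{\hat{\mathfrak h}}(1,\mu)$ has conformal weight $\la$ and bottom level $\CC e^\mu$. Let $\varepsilon:M\to\CC$ vanish on the positive levels, with $\varepsilon(e^\mu)=1$. With $R$ as in Example~\ref{ex:borel}, define
\[
W=W_B\otimes M,\qquad T(u\otimes p)=\varepsilon(p)\,Ru\otimes\vac .
\]
This map is level-preserving, and it is translation invariant because $\varepsilon L(-1)=0$. For $a\in V_B$ we have
\begin{align*}
Y(a\otimes\vac,z)(u\otimes p)&=Y(a,z)u\otimes p,\\
Y(u\otimes p,z)(a\otimes\vac)&=Y(u,z)a\otimes e^{zL(-1)}p.
\end{align*}
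Since $\varepsilon e^{zL(-1)}=\varepsilon$, equation \eqref{eq:rb} for $T$ follows from the same equation for $R$.

Choose $\gamma\in\mathfrak h$ with $(\gamma|\mu)=1$. Then $L(1)\gamma(-1)e^\mu=e^\mu$. For $e^\al\in V_B^+$ it follows that
\[
[L(1),T]\big(e^\al\otimes\gamma(-1)e^\mu\big)=-e^\al\otimes\vac\neq0.
\]
By Theorem~\ref{thm:main}(iii), $r_T$ is not a solution.
\end{proof}

Next we show that nilpotent elements are a real obstruction.

\begin{prop}\label{prop:sharp}
A VOA $V$ of CFT type is reduced if and only if every strong relative RBO from a module of conformal weight $0$ to $V$ commutes with $L(1)$.
\end{prop}
\begin{proof}
One direction is Theorem~\ref{thm:main}(iii). Suppose that $V$ is not reduced, and let $I\neq0$ be an ideal with $I\cdot I=0$. Since $\vac\notin I$, we have $I\cap V_0=0$. So $[L(1),L(-1)]=2L(0)$ is nonzero on $I$, and there is a $k$ with $L(1)(I\cap V_k)\neq0$.

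Let $W=I\oplus V/I$. Let $T:W\to V$ be the inclusion on $I\cap V_k$, and zero on the other levels of $I$ and on $V/I$. Then $T$ does not commute with $L(1)$. Its graph lies in the subspace $I\oplus W$ of $V\rtimes W$, which is stable under $L(1)$ and has square zero. Hence \eqref{eq:a}--\eqref{eq:c} hold, and $T$ is strong.
\end{proof}

\subsection{The coadjoint case}
Let $U$ be a VOA and $r=\sum_i\al_i\otimes\beta_i$ a skewsymmetric diagonal tensor over $U$. It defines a level-preserving map
\[
T_r:U'\to U,\qquad T_rf=\sum_i\pair{f}{\beta_i}\al_i,
\]
with $\pair{g}{T_rf}=-\pair{f}{T_rg}$. By \cite[Theorem~2.14]{BGL}, $r$ solves the VOYBE in $U$ if and only if $T_r$ is a relative RBO. By \cite[Lemma~3.8]{BGL}, $T_r$ is then strong. So Theorem~\ref{thm:main} applies to every such solution.

\begin{coro}\label{co:coadj}
Let $r$ be a skewsymmetric diagonal solution of the VOYBE in a VOA $U$. Then all values of $[L(1),T_r]$ are nilpotent. If $U$ is reduced, then $T_r$ commutes with $L(-1)$, $L(0)$ and $L(1)$, and its image $S$ satisfies $S\cdot S=S$ and $\vac\notin S$.
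\end{coro}
\begin{proof}
Write $T=T_r$. The first assertion is Theorem~\ref{thm:main}(ii). Let $U$ be reduced. Then $T$ commutes with $L(0)$ and $L(1)$. Taking transposes and using skewsymmetry of $T$, we see that it commutes with $L(-1)$.

By \eqref{eq:rb}, $S\cdot S$ is a graded subspace of $S$. Let $f\in U'$ vanish on $S\cdot S$. As $S$ is graded and stable under $L(1)$, equations \eqref{eq:d1} and \eqref{eq:d2} give, for all $c\in S$,
\[
\pair{Y(Tf,z)f+Y(f,z)Tf}{c}=\pair{f}{Y'(Tf,z)c+\Yop(Tf,z)c}=0.
\]
The annihilator of $S$ in $U'$ is $\ker T$, so \eqref{eq:rb} gives $Y(Tf,z)Tf=0$. Hence $Tf=0$, that is, $f$ vanishes on $S$. This proves $S\cdot S=S$. Finally, if $Tf=\vac$, then the constant term of \eqref{eq:rb} with $u=v=f$ would read $\vac=2\cdot\vac$.
\end{proof}

\begin{remark}
Two questions are not settled here. If $V$ is not reduced and $T$ is not translation invariant, then Theorem~\ref{thm:main} gives a sufficient condition and a necessary one, and we have no exact criterion simpler than \eqref{eq:a}--\eqref{eq:c}. Also, the solutions constructed above lie in semidirect products, which are not reduced even when $V$ is. We do not know whether the VOYBE has a nonzero skewsymmetric solution in some reduced VOA.
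\end{remark}

\begin{thebibliography}{99}

\bibitem{A} H. Alhussein, Rota-Baxter operators on vertex algebras in integrated $\lambda$-bracket formalism and their associated 2-cocycles, arXiv:2605.23799.

\bibitem{B} C. Bai, A unified algebraic approach to the classical Yang-Baxter equation, \emph{J. Phys. A} {\bf 40} (2007), 11073--11082.

\bibitem{BGL} C. Bai, L. Guo and J. Liu, Classical Yang-Baxter equation for vertex operator algebras and its operator forms, arXiv:2307.01977.

\bibitem{BGLW} C. Bai, L. Guo, J. Liu and X. Wang, On Rota-Baxter vertex operator algebras, arXiv:2307.09826.

\bibitem{BK} B. Bakalov and V. G. Kac, Field algebras, \emph{Int. Math. Res. Not.} (2003), no.~3, 123--159.

\bibitem{D} A. D'Andrea, Finite vertex algebras and nilpotence, arXiv:0707.4160.

\bibitem{FHL} I. B. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic approaches to vertex operator algebras and modules, \emph{Mem. Amer. Math. Soc.} {\bf 104} (1993), no.~494.

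\bibitem{HB} Y. Hong and C. Bai, Conformal classical Yang-Baxter equation, $S$-equation and $\mathcal O$-operators, \emph{Lett. Math. Phys.} {\bf 110} (2020), 885--909.

\bibitem{K} B. A. Kupershmidt, What a classical $r$-matrix really is, \emph{J. Nonlinear Math. Phys.} {\bf 6} (1999), 448--488.

\bibitem{LL} J. Lepowsky and H. Li, \emph{Introduction to Vertex Operator Algebras and Their Representations}, Progr. Math. {\bf 227}, Birkh\"auser, Boston, 2004.

\bibitem{Li} H. Li, Symmetric invariant bilinear forms on vertex operator algebras, \emph{J. Pure Appl. Algebra} {\bf 96} (1994), 279--297.

\bibitem{Lin} X. Lin, Nilpotent elements of vertex algebras, arXiv:1107.1827.

\bibitem{Liu} J. Liu, Borel-type subalgebras of the lattice vertex operator algebra, arXiv:2402.02278.

\bibitem{S} M. A. Semenov-Tian-Shansky, What is a classical $r$-matrix?, \emph{Funct. Anal. Appl.} {\bf 17} (1983), 259--272.

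\bibitem{X} X. Xu, Classical $R$-matrices for vertex operator algebras, \emph{J. Pure Appl. Algebra} {\bf 85} (1993), 203--218.

\end{thebibliography}

\end{document}
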